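\documentclass[12pt,a4paper]{amsart}

\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\title{The Global Dimension of Solomon's Descent Algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[subsection]{Example}
\newtheorem{Remark}[subsection]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\Alt}{{\textstyle\bigwedge}}
\newcommand{\Size}[1]{\left|#1\right|}
\newcommand{\Norm}[1]{\left\|#1\right\|}
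\newcommand{\Floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\gldim}{\mathsf{gldim}}

\begin{document}

\begin{abstract}
  The quiver of the descent algebra $\Sigma(W)$ of a finite Coxeter group $W$
  has no oriented cycles, so $\Sigma(W)$ has finite global dimension.  Here
  we determine this dimension up to an absolute additive constant.  It is
  $n/3 + O(1)$ in type $A_n$ and $n/5 + O(1)$ in type $B_n$.  In type $D_n$
  it is $n/4 + O(1)$ if $n$ is even and $n/5 + O(1)$ if $n$ is odd.  The
  proof resolves modules over a Lie algebra of derivations of a free Lie
  algebra, one generator at a time, by means of Kostant's theorem.  We also
  prove Pfeiffer's conjecture that the algebra of streets, which maps onto
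  $\Sigma(W)$, is a path algebra for every~$W$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

Solomon's descent algebra~\cite{Solomon} of a finite Coxeter group $W$ is a
subalgebra $\Sigma(W)$ of $\Q W$ whose simple modules are one-dimensional.  A
presentation of $\Sigma(W)$ by a quiver with relations describes the first
two steps of the minimal projective resolutions of these modules.  In this
article we find out how long the resolutions are.  We show that
\begin{align*}
  \gldim \Sigma(W) =
  \begin{cases}
    n/3 + O(1) & \text{in type $A_n$,}\\
    n/5 + O(1) & \text{in type $B_n$,}\\
    n/4 + O(1) & \text{in type $D_n$, $n$ even,}\\
    n/5 + O(1) & \text{in type $D_n$, $n$ odd.}
  \end{cases}
\end{align*}
The other irreducible types have bounded rank, and the global dimension is
additive over irreducible components.  So it is now known for every finite
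Coxeter group, up to a bounded error per component.

Garsia and Reutenauer~\cite{GR} have described the projective modules in type
$A_n$ in terms of a free Lie algebra, and Bergeron~\cite{Bergeron} has
obtained a similar description in type $B_n$.  The quiver has been determined
in type $A_n$ in~\cite{GR,BL,Schocker} and in type $B_n$ by
Saliola~\cite{Saliola}.  Pfeiffer~\cite{Pfeiffer} has constructed $\Sigma(W)$
for all $W$ as an anti-homomorphic image of an algebra $\Xi$ of streets, and
has conjectured that $\Xi$ is a path algebra.  His construction has produced
presentations for the exceptional types~\cite{PfeifferExc}, and methods for
finding the relations in types $A_n$ and $B_n$, due to Bishop and
Pfeiffer~\cite{BP} and to Bishop~\cite{Bishop}.  The Loewy length has been
found by Bonnaf\'e and Pfeiffer~\cite{BonnafePfeiffer} and by
Saliola~\cite{SaliolaLoewy}, and the representation type by
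Schocker~\cite{Schocker} and, except for $E_8$, by Erdmann and
Lim~\cite{EL}.

Less is known about higher extensions.  The face algebra of the reflection
arrangement, which contains $\Sigma(W)^{\mathrm{op}}$ as its ring of
invariants, is a Koszul algebra whose global dimension is the rank of
$W$~\cite{SaliolaFace}.  Margolis, Saliola and Steinberg~\cite{MSS} have
computed the global dimension for all left regular band algebras.  These
results do not pass to invariants.  Benson and Lim~\cite{BensonLim} have
compared the extension groups of $\Sigma(W)$ in characteristic $0$ and in
large characteristic.  For its global dimension the literature known to us
provides small cases and the evident upper bound by the rank, or by half the
rank if the longest element is central.

Our approach is to regard modules for $\Sigma(W)$ as representations of a Lie
algebra of derivations of the free Lie algebra on $x_1, x_2, \dots$.
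Kostant's theorem~\cite{Kostant} removes one letter $x_a$ from a module, at a
known cost in homological degree, and a potential function bounds the total
cost.  The bound is attained by convoys of nearly equal letters which move
down together.  A convoy has three members in type $A_n$ and five in type
$B_n$.  In type $D_n$ with $n$ even, a pair of odd letters does better,
because it generates the coordinate ring of a quadric cone.

The material is arranged in the following way.  Section~\ref{sec:flats}
recalls the description of $\Sigma(W)$ by flats, and proves Pfeiffer's
conjecture as Theorem~\ref{thm:streets}.  Section~\ref{sec:polynomial}
introduces polynomial modules for the Lie algebra of derivations, and
Section~\ref{sec:models} relates them to the descent algebras of classical
type.  In Section~\ref{sec:potential} we construct the resolutions and derive
the upper bounds in types $A_n$ and $B_n$.  The matching lower bounds are
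found in Section~\ref{sec:convoys}.  Section~\ref{sec:parity} treats type
$D_n$.  Finally, Section~\ref{sec:main} states the Main
Theorem~\ref{thm:main} and gives some examples.

All algebras are defined over $\Q$.  We do not determine the bounded error
terms exactly.  In type $A_n$ we give explicit bounds for them, and
Example~\ref{ex:a8} shows that the global dimension is not simply obtained by
rounding $n/3$.

\section{Flats and Streets.} \label{sec:flats}

In this section both $\Xi$ and $\Sigma(W)$ are described as rings of
invariants.  Let $(W, S)$ be a finite Coxeter system, acting as a reflection
group on a Euclidean space.  A \emph{flat} is an intersection of reflecting
hyperplanes, and its \emph{shape} is its $W$-orbit.  Let $\Lambda$ be the set
of shapes.  We write $\lambda \preceq \mu$ if a flat of shape $\lambda$
contains a flat of shape $\mu$.

Let $Q$ be the following quiver on the set of flats.  If $X$ has codimension
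$1$ in $Y$, then each of the two open half spaces $h$ of $Y$ bounded by $X$
is an edge from $Y$ to $X$.  Edges are composed like maps.  Thus a path $h_1
\dotsm h_l$ is a chain of flats $X_0 \subset \dots \subset X_l$ together with
half spaces $h_i \subset X_i$.  The group $W$ acts on the path algebra
$\Q Q$.

We recall the definition of $\Xi$ from \cite[Sections 5 and 6]{Pfeiffer}.  An
\emph{alley} $a = (J; s_1, \dots, s_l)$ consists of a set $J \subseteq S$ and
distinct elements $s_i \in J$.  It is a path from $J$ to $J - \{s_1, \dots,
s_l\}$, and alleys are multiplied by concatenation.  The \emph{street} of $a$
is the set of conjugates $a^x$, where $x \in W$ maps the simple roots of $J$
to simple roots.  The sums over the streets form a basis of the algebra
$\Xi$.

\begin{Theorem} \label{thm:streets}
  The algebra $\Xi$ is isomorphic to $(\Q Q)^W$, and it is a path algebra.
\end{Theorem}

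\begin{proof}
  For an alley $a$ as above, let $X_i$ be the fixed space of $J - \{s_1,
  \dots, s_i\}$, and let $h_i$ be the half of $X_i$ on which the simple root
  of $s_i$ is positive.  Put $\hat a = h_1 \dotsm h_l$.  If $x$ maps the
  simple roots of $J$ to simple roots, then $\widehat{a^x} = \hat a^x$.  So
  we have a map from streets to $W$-orbits of paths.

  Given any path, choose $v_0$ generic in $X_0$ and $v_i \in h_i$.  For small
  $t > 0$, the smallest flat containing $v_0 + t v_1 + \dots + t^i v_i$ is
  $X_i$, and these $l + 1$ vectors lie in one closed chamber.  Moving this
  chamber to the fundamental one turns the path into some $\hat a$.  Hence
  the map is surjective.

  Suppose that $\hat a^w = \hat b$.  Write $w = yx$, where $y \in W_J$ and
  $x$ is the shortest element of $W_J w$.  Then $x$ maps the simple roots of
  $J$ to those of the source of $b$.  After replacing $b$ by $b^{x^{-1}}$, we
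  may assume that $b$ has source $J$ and that $w \in W_J$.  The vectors above
  show that $\hat a$ determines a flag of faces of the arrangement of $W_J$.
  These are the faces of its fundamental chamber with stabilizers generated
  by the sets $J - \{s_1, \dots, s_i\}$.  Distinct faces of a chamber are not
  conjugate, so $a = b$.  Hence the map is injective.

  In both algebras, the coefficient of a path in a product $\alpha \alpha'$
  of two orbit sums is $1$ if the path factors into a member of $\alpha$ and
  a member of $\alpha'$, and $0$ otherwise.  As $a \mapsto \hat a$ respects
  factorizations, $\Xi \cong (\Q Q)^W$.

  Now $(\Q Q)^W \cong \varepsilon H \varepsilon$, where $H = \Q Q \rtimes W$
  and $\varepsilon = \Size{W}^{-1} \sum_w w$.  The algebra $H$ is hereditary,
  since $\Size{W}$ is invertible.  If $I$ is a right ideal of $\varepsilon H
  \varepsilon$, then $IH$ is projective and a quotient of some $(\varepsilon
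  H)^m$.  So $I = IH\varepsilon$ is a summand of $(\varepsilon H
  \varepsilon)^m$.  Thus $\Xi$ is hereditary.  Its semisimple quotient is
  $\Q^{\Lambda}$, and therefore it is a path algebra.
\end{proof}

The last paragraph is an instance of a known principle, proved by Kharchenko
and Lane for free algebras and by Cibils and Marcos~\cite{CM} for free linear
categories.

Let $\cA$ be the quotient of $\Q Q$ by the following relations.
\begin{itemize}
\item[(R1)] $h + h' = 0$, if $h$ and $h'$ are the two edges from $Y$ to $X$.
\item[(R2)] $\sum_Y h_Y k_Y = 0$, if $X$ has codimension $2$ in a flat $Z$.
  Here $Y$ runs over the flats strictly between $X$ and $Z$, and the half
  spaces $h_Y \subset Y$ and $k_Y \subset Z$ are chosen so that all pairs
  $(h_Y, k_Y)$ define the same orientation of $Z/X$.
\end{itemize}

\begin{Theorem}[Bidigare, Saliola]
  The algebra $\cA$ is $W$-equivariantly isomorphic to the face algebra of
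  the reflection arrangement, and $\cA^W$ is anti-isomorphic to $\Sigma(W)$.
\end{Theorem}

\begin{proof}
  \cite[Theorem 6.2]{Saliola} and \cite{Bidigare}.
\end{proof}

\subsection{The Bar Complex.} \label{sec:bar}

From now on we work with right modules over $\Sigma = \cA^W$, which has the
same global dimension as $\Sigma(W)$.  Let $e_{\lambda} \in \Sigma$ be the
sum of the flats of shape $\lambda$.  Then $e_{\lambda} \Sigma e_{\lambda} =
\Q e_{\lambda}$, and $e_{\mu} \Sigma e_{\lambda} = 0$ unless $\lambda \preceq
\mu$.  Let $\Q_{\mu}$ be the simple top of $e_{\mu} \Sigma$, and write
$\Ext^k(\mu, \lambda)$ for $\Ext^k(\Q_{\mu}, \Q_{\lambda})$.  This space is
dual to the $k$th homology of the bar complex, whose $k$th term is
\begin{align}
  \bigoplus_{\mu = \nu_0 \succ \dots \succ \nu_k = \lambda}
  e_{\nu_0} \Sigma e_{\nu_1} \otimes \dots \otimes
  e_{\nu_{k-1}} \Sigma e_{\nu_k}.
\end{align}
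In particular, $\gldim \Sigma$ is at most the rank of $W$.  For a convex
subset $\Omega$ of $(\Lambda, \preceq)$ put $\Sigma_{\Omega} =
\bigoplus_{\mu, \lambda \in \Omega} e_{\mu} \Sigma e_{\lambda}$.  If $\mu,
\lambda \in \Omega$, then $\Ext^k(\mu, \lambda)$ can be computed over
$\Sigma_{\Omega}$.

\begin{Lemma} \label{la:glue}
  Let $\Lambda = \Omega_1 \sqcup \dots \sqcup \Omega_m$, where $i \leq j$
  whenever $\Omega_i \ni \mu \succeq \lambda \in \Omega_j$.  If $\Ext^k(\mu,
  \lambda) \neq 0$, then there are indices $i_1 < \dots < i_r$ and shapes
  \begin{align*}
    \mu = \mu^1 \succeq \lambda^1 \succ \mu^2 \succeq \lambda^2 \succ \dots
    \succ \mu^r \succeq \lambda^r = \lambda
  \end{align*}
  with $\mu^t, \lambda^t \in \Omega_{i_t}$ and $\Ext^{k_t}(\mu^t, \lambda^t)
  \neq 0$, where $k = k_1 + \dots + k_r + r - 1$.
\end{Lemma}

\begin{proof}
  For a chain $(\nu_j)$, let $\mu^t$ and $\lambda^t$ be its first and last
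  members in the $t$th of the sets $\Omega_i$ that it meets.  Filter the bar
  complex by $\sum_t (1 + \dim \lambda^t - \dim \mu^t)$.  Deleting one of the
  $\mu^t$ or $\lambda^t$ lowers this number.  The associated graded complex
  is thus a sum of tensor products of the bar complexes of the pairs $(\mu^t,
  \lambda^t)$ and of the spaces $e_{\lambda^t} \Sigma e_{\mu^{t+1}}$, placed
  in degree~$1$.
\end{proof}

\section{Polynomial Modules.} \label{sec:polynomial}

In this section we introduce the Lie algebras which will replace $\Sigma$,
and compute some of their homology.  Standard facts on free Lie algebras are
taken from~\cite{Reutenauer}.

Let $L$ be the free Lie algebra on letters $x_1, x_2, \dots$.  The
\emph{content} of a Lie monomial is the partition $\lambda$ with one part $a$
for each occurrence of $x_a$.  Its \emph{weight} is $\Size{\lambda}$, and its
\emph{length} is the number $\ell(\lambda)$ of parts.  We write $L_a$ for the
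component of weight $a$.  A partition is identified with its vector of
multiplicities $m_a(\lambda)$, and we admit all finitely supported integer
vectors as contents.

Two cases are treated simultaneously.  They are distinguished by a parameter
$u \in \{1, 2\}$, and we put
\begin{align}
  c = 2u + 1.
\end{align}
If $u = 1$, let $K = L$ and $N = 0$.  If $u = 2$, let $K$ and $N$ be spanned
by the monomials of odd and of even length, respectively.  In both cases $K_a
= \Q x_a \oplus R_a$, where $R_a$ is spanned by monomials in $x_1, \dots,
x_{a-1}$.  Let $\fn_a$ be the space of derivations of $L$ which map $x_a$
into $R_a$ and annihilate the other letters.  Then $\fn = \bigoplus_a \fn_a$
is a Lie algebra, graded by content, which preserves every $K_a$, $R_a$ and
$N_a$.  Each $\fn_a$ is abelian, and $[\fn_b, \fn_a] \subseteq \fn_a$ for $b
< a$.

A finite dimensional graded $\fn$-module is called \emph{polynomial} if all
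its contents are partitions.  The polynomial modules of weight $n$ form a
category $\cM_u(n)$.  Its simple objects are the one-dimensional modules
$\Q_{\mu}$ of content $\mu$, and we again write $\Ext^k(\mu, \lambda)$ for
their extension groups.  In tensor products we abbreviate $\Q_{(a)}$ to
$x_a$.  Denote by $\Sch_{\pi}$ the Schur functor of a partition $\pi$ and by
$\Sch^m$ the symmetric power.  We define
\begin{align}
  P_{\mu} = \bigotimes_a \Sch^{m_a(\mu)} K_a, \qquad
  x^{\mu} = \bigotimes_a x_a^{m_a(\mu)} \in P_{\mu},
\end{align}
and, for $i \geq 0$,
\begin{align}
  \pi^{(i)} = (\pi_1 + 1, \dots, \pi_i + 1, \pi_{i+2}, \pi_{i+3}, \dots).
\end{align}

\begin{Proposition} \label{pro:kostant}
  Let $\pi$ be a partition and let $a \geq 1$.
  \begin{enumerate}
  \item $H_i(\fn_a; \Sch_{\pi} K_a) \cong x_a^{\pi_{i+1} - i} \otimes
    \Sch_{\pi^{(i)}} R_a$, as modules for $\bigoplus_{b < a} \fn_b$.
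  \item The $\fn$-module $\Sch_{\pi} K_a$ has a finite resolution whose $i$th
    term is $\Sch^j K_a \otimes \Sch_{\pi^{(i)}} R_a$ if $j = \pi_{i+1} - i
    \geq 0$, and is $0$ otherwise.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  The algebra $\fn_a = \Hom(\Q x_a, R_a)$ is the nilradical of a maximal
  parabolic subalgebra of $\mathfrak{gl}(K_a)$, and the other $\fn_b$ act on
  $K_a$ through $\mathfrak{gl}(R_a)$.  So (i) is Kostant's
  theorem~\cite{Kostant} for this parabolic subalgebra.

  For (ii), take the minimal free resolution of $\Sch_{\pi} K_a$ over the
  polynomial ring $U(\fn_a)$, equivariantly for $GL(\Q x_a) \times GL(R_a)$.
  Its terms are $U(\fn_a) \otimes H_i$.  Now factor out all components in
  which $x_a$ has negative exponent.  This preserves exactness, and it turns
  $U(\fn_a) \otimes x_a^j$ into $\Sch^j K_a$ if $j \geq 0$ and into $0$ if $j
  < 0$.
\end{proof}

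The free resolution used here is one of the pure resolutions of Eisenbud,
Fl{\o}ystad and Weyman~\cite{EFW}.

Fix an integer $T \geq 0$, and call $a$ \emph{small} if $a \leq T$ and
\emph{large} otherwise.  A polynomial module is \emph{small} if its contents
have only small parts.  We put
\begin{align}
  \fm = \bigoplus_{a > T} \fn_a, \qquad C_T = \sum_{a \leq T} \dim R_a.
\end{align}
The next result has a model in the theory of Borel--Schur algebras,
see~\cite{SY}.

\begin{Proposition} \label{pro:projective}
  Let $M$ be a polynomial module, let $E$ be a small one, and let $\kappa$ be
  a partition with large parts.
  \begin{enumerate}
  \item In the contents which are partitions, $H_k(\fm; E \otimes
    P_{\kappa})$ is $E \otimes x^{\kappa}$ for $k = 0$ and vanishes for $k >
    0$.
  \item $P_{\mu}$ is the projective cover of $\Q_{\mu}$ among polynomial
    modules.  Evaluation at $x^{\mu}$ identifies $\Hom(P_{\mu}, M)$ with the
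    component of content $\mu$ of $M$, and $\Ext^k(M, \Q_{\lambda})$ is dual
    to $H_k(\fn; M)_{\lambda}$.
  \item $E$ has a resolution of length at most $C_T$ by sums of modules
    $P_{\nu}$, where $\nu$ has small parts.  Its tensor product with
    $P_{\kappa}$ is a projective resolution of $E \otimes P_{\kappa}$.
  \item If $H_k(\fm; M)_{\lambda} \neq 0$ for a partition $\lambda$, then $M$
    has projective dimension at least~$k$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  (i) Let $a$ be an upper bound for the parts of all contents of the module.
  No $\fn_b$ with $b > a$ contributes to a chain whose content is a
  partition, since the largest such $b$ would have negative multiplicity.  If
  $a$ is large, then $\fn_a$ is an ideal of $\fn_{T+1} \oplus \dots \oplus
  \fn_a$.  It acts only on a factor $\Sch^m K_a$, and the quotient does not
  change the multiplicity of $a$.  By Proposition~\ref{pro:kostant}(i) with
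  $\pi = (m)$, this multiplicity is nonnegative only on $H_0 = x_a^m$.  The
  claim follows from the Hochschild--Serre spectral sequence by induction on
  $a$.

  (ii) Homomorphisms to and extensions by $\Q_{\lambda}$, among all graded
  modules, are dual to $H_0(\fn; -)_{\lambda}$ and $H_1(\fn; -)_{\lambda}$.
  So (i) with $T = 0$ shows that $P_{\mu}$ is projective with top $\Q_{\mu}$,
  which gives the description of $\Hom(P_{\mu}, M)$.  It also shows that a
  projective resolution of $M$ computes $H_*(\fn; M)_{\lambda}$.

  (iii) As in (i), only the $\fn_b$ with $b \leq T$ contribute to $H_k(\fn;
  E)_{\lambda}$.  Moreover, $P_{\nu} \otimes P_{\kappa} = P_{\nu \cup
    \kappa}$.

  (iv) By (i), a projective resolution of $M$ also computes $H_*(\fm;
  M)_{\lambda}$.
\end{proof}

Now let $u = 2$ and let $\ff$ be one of the Lie algebras $N$ and $L$.  Denote
by $\cM(\ff, n)$ the category of finite dimensional graded modules for $\fn
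\ltimes \ff$ whose contents are partitions of weight at most $n$.  Let
$U(\ff)_{\leq z}$ be the quotient of $U(\ff)$ by its components of weight
greater than $z$, and put
\begin{align}
  \hat P_{\mu} = U(\ff)_{\leq n - \Size{\mu}} \otimes P_{\mu},
\end{align}
where $\ff$ acts by left multiplication on the first factor.

\begin{Proposition} \label{pro:free}
  The module $\hat P_{\mu}$ is the projective cover of $\Q_{\mu}$ in
  $\cM(\ff, n)$.  If $\Ext^k(\mu, \lambda) \neq 0$ in $\cM(\ff, n)$, then
  $\Ext^{k'}(\mu \cup \nu, \lambda) \neq 0$ in $\cM_2(\Size{\lambda})$ for
  some partition $\nu$ and some $k' \in \{k - 1, k\}$.
\end{Proposition}

\begin{proof}
  In weights up to $n$, the homology $H_*(\ff; \hat P_{\mu})$ is $P_{\mu}$ in
  degree $0$.  By the Hochschild--Serre spectral sequence, the proof of
  Proposition~\ref{pro:projective}(ii) therefore applies to $\fn \ltimes \ff$
  and $\hat P_{\mu}$.  The Lie algebra $\ff$ is free, by the Shirshov--Witt
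  theorem.  So $H_j(\ff; \Q_{\mu})$ vanishes for $j > 1$, and for $j \leq 1$
  it has composition factors of the form $\Q_{\mu \cup \nu}$.  The same
  spectral sequence gives the second claim.
\end{proof}

\section{Descents and Derivations.} \label{sec:models}

In this section the descent algebras of classical type are expressed in terms
of polynomial modules.  In types $A_n$ and $B_n$ this reformulates the
connections with free Lie algebras found in~\cite{GR,Bergeron,BP,Bishop}; see
also~\cite{AM}.  We include a proof, since the explicit form of the
isomorphism is needed for type $D_n$.

A flat of type $A_{n-1}$ in $\mathbb{R}^n$ is given by a set partition of
$\{1, \dots, n\}$ into blocks $B$, on each of which the coordinates $v_i$
have a common value $v_B$.  Its shape is a partition of $n$.  In type $B_n$
we put $v_{-i} = -v_i$.  A flat then has a \emph{zero block} of $z$ vanishing
coordinates, and the remaining indices in $\{\pm 1, \dots, \pm n\}$ are
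divided into pairs of blocks $\pm B$.  Its shape is the partition of $n - z$
with one part $\Size{B}$ for each pair.

\begin{Proposition} \label{pro:AB}
  In type $A_{n-1}$ we have $\Sigma \cong \End(\bigoplus_{\mu} P_{\mu})$,
  taken in $\cM_1(n)$.  In type $B_n$ we have $\Sigma \cong
  \End(\bigoplus_{\mu} \hat P_{\mu})$, taken in $\cM(N, n)$.  Hence these
  categories are equivalent to the categories of $\Sigma$-modules, with the
  same labelling of the simple objects.
\end{Proposition}

\begin{proof}
  We attach a module $F(X)$ to each flat and let $\cA$ act on $\bigoplus_X
  F(X)$.

  In type $A_{n-1}$ put $F(X) = \bigotimes_B L_{\Size{B}}$.  An edge $v_{B_1}
  < v_{B_2}$ merges two blocks, and we let it act by $y_1 \otimes y_2 \mapsto
  [y_1, y_2]$ on their factors.  Relation (R1) is antisymmetry.  Relation
  (R2) is the Jacobi identity if three blocks merge, and otherwise it says
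  that two independent edges commute.

  In type $B_n$ let $y \mapsto \bar y$ be the anti-automorphism of $L$ which
  is $1$ on $K$ and $-1$ on $N$, and put $y^{\circ} = y - \bar y \in N$.  Put
  $F(X) = U(N)_{\leq z} \otimes \bigotimes_{\pm B} L_{\Size{B}}$, where the
  copies of $L_{\Size{B}}$ belonging to $B$ and to $-B$ are identified by $y
  \mapsto \bar y$.  Edges which merge two blocks act as before.  An edge $v_B
  > 0$ moves $B$ into the zero block, and it acts by $g \otimes y \mapsto g
  y^{\circ}$.  The only new relation (R2) arises when two blocks move into
  the zero block.  The lines at angles $0$, $\pi/4$, $\pi/2$, $3\pi/4$ in the
  plane $Z/X$ turn it into the identity
  \begin{align*}
    y_2^{\circ} y_1^{\circ} + [y_1, y_2]^{\circ} - y_1^{\circ} y_2^{\circ}
    + [y_2, \bar y_1]^{\circ} = 0,
  \end{align*}
  which holds because $[y, y']^{\circ} = [y, y'] + [\bar y, \bar y']$.

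  In both types the action commutes with the Lie algebra and is compatible
  with $W$.  So $\Sigma$ acts on $P = (\bigoplus_X F(X))^W$, which is the sum
  of the modules $P_{\mu}$, respectively $\hat P_{\mu}$.  Let $\xi$ be the
  sum over all flats of the vectors $\bigotimes_B x_{\Size{B}} \in F(X)$,
  with $1$ in the factor $U(N)_{\leq z}$.  Then $\cA \xi = \bigoplus_X F(X)$,
  and averaging over $W$ gives $\Sigma \xi = P$.  Since $\xi = \sum_{\mu}
  x^{\mu}$, evaluation at $\xi$ is a bijection from $\End P$ to $P$.  Hence
  $\Sigma \to \End P$ is surjective.  By the Poincar\'e--Birkhoff--Witt
  theorem, $\dim P$ is $\dim U(L)_n = 2^{n-1}$ in type $A_{n-1}$, and it is
  $\sum_{j \leq n} \dim U(L)_j = 2^n$ in type $B_n$.  This is the dimension
  of $\Sigma$.
\end{proof}

In type $B_n$ the partitions of a fixed $m \leq n$ form a convex set
$\Omega$, and the modules for $\Sigma_{\Omega}$ form the category $\cM_2(m)$.

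\subsection{Type $D_n$.}

The flats of type $D_n$ are those of type $B_n$ with $z \neq 1$.  Their
shapes are the partitions of $n - z$, except that each partition of $n$ into
even parts occurs twice.  Let $o(\mu)$ be the number of odd parts of $\mu$.
We take $u = 2$, and write $\Sigma^A$ and $\Sigma^B$ for the algebras of
types $A_{n-1}$ and $B_n$.  By Proposition~\ref{pro:AB}, $e_{\mu} \Sigma^A$
is identified with $P^A_{\mu} = \bigotimes_a \Sch^{m_a(\mu)} L_a$.  This
space contains $P_{\mu}$ and
\begin{align}
  P'_{\mu} = \bigotimes_{a \text{ even}} \Sch^{m_a(\mu)} K_a \otimes
  \bigotimes_{a \text{ odd}} \Sch^{m_a(\mu)} N_a.
\end{align}
Part (i) of the next result corresponds to a theorem of Bergeron and van
Willigenburg~\cite{BvW}.

\begin{Proposition} \label{pro:D}
  Let $W$ be of type $D_n$.
  \begin{enumerate}
  \item If $\Omega$ is the set of shapes with $z \geq 2$, then
    $\Sigma_{\Omega} = \Sigma^B_{\Omega}$.
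  \item If $\Omega$ is the set of shapes with $z = 0$ and $o = 0$, then
    $\Sigma_{\Omega}$ is a product of two copies of the corresponding algebra
    of type $B_n$.
  \item If $\Omega$ is the set of shapes with $z = 0$ and $o \geq 1$, then
    $\Sigma_{\Omega}$ is a subalgebra $\Gamma \oplus \Gamma'$ of
    $\Sigma^A_{\Omega}$.  Here $\Gamma = \Sigma^B_{\Omega}$, the space
    $\Gamma'$ is a $\Gamma$-bimodule, and $e_{\mu} \Gamma = P_{\mu}$ and
    $e_{\mu} \Gamma' = P'_{\mu}$ as right $\Gamma$-modules.
  \item If $n = 2m + 1$ and $\Omega$ is the set of shapes with $z = 0$ and $o
    = 1$, then the modules for $\Sigma_{\Omega}$ form the category $\cM(L,
    m)$.  The shape $\mu$ corresponds to the partition $\mu/2$ obtained by
    dropping the odd part and halving the others.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  In each case the flats concerned form a convex set in the lattices of both
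  $B_n$ and $D_n$.  So the part $\cA_{\Omega}$ of $\cA$ spanned by paths
  between them is the same for both groups.

  (i) Each path is fixed by a sign change in the zero block of its largest
  flat.  Hence both groups have the same invariants.

  (ii) The parity of the number of minus signs in the blocks of such a flat
  is well defined, and it is constant along paths.  It splits $\cA_{\Omega}$
  into two factors, which are exchanged by $W(B_n) - W(D_n)$.

  (iii) Let $\chi$ be the character of $W(B_n)$ with kernel $W(D_n)$.  Let
  $\Gamma$ and $\Gamma'$ be the components of $\cA_{\Omega}$ on which
  $W(B_n)$ acts by $1$ and by $\chi$.  The flats without minus signs are
  those of type $A_{n-1}$.  They meet every orbit in $\Omega$, and a flat
  containing one of them is again one of them.  Restriction to these flats is
  therefore an injective homomorphism $\Sigma_{\Omega} \to
  \Sigma^A_{\Omega}$.

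  Let $X$ be such a flat, of shape $\mu$.  Its stabilizer in $W(B_n)$ is
  generated by its stabilizer in the symmetric group and by the sign changes
  $t_B$ of whole blocks.  The invariants of the first group on the paths
  ending in $X$ form $P^A_{\mu}$.  The element $t_B$ fixes every flat
  containing $X$, and it reverses exactly those edges which merge subsets of
  $B$.  So it acts as $y \mapsto \bar y$ on the factor $L_{\Size{B}}$ of
  $F(X)$.  Since $\chi(t_B) = (-1)^{\Size{B}}$, we get $e_{\mu} \Gamma =
  P_{\mu}$ and $e_{\mu} \Gamma' = P'_{\mu}$.  The module structures agree,
  because restriction identifies $\Hom(P^A_{\lambda}, P^A_{\mu})$, taken for
  $u = 1$, with $\Hom(P_{\lambda}, P^A_{\mu})$, taken for $u = 2$.  Indeed,
  both are identified with one component of $P^A_{\mu}$ by evaluation at
  $x^{\lambda}$.

  (iv) Let $\tilde L \cong L$ be generated by the even letters, and let $b$
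  be the odd part of $\mu$.  By (iii), $e_{\mu} \Sigma_{\Omega}$ is the
  tensor product of a copy of $P_{\mu/2}$, formed in $\tilde L$, and of the
  span of the monomials in $L_b$ with exactly one odd letter.  By Lazard
  elimination this span is $\bigoplus_{j < b} x_{b-j} \cdot U(\tilde L)_j$,
  where the dot denotes the right adjoint action.  For $y \in \tilde L_j$,
  the derivation which sends $x_a$ to $[x_{a-j}, y]$ for all odd $a > j$, and
  annihilates the other letters, acts on it as left multiplication by $y$ on
  $U(\tilde L)$.  These derivations, together with the elements of $\fn$
  which involve only even letters, make $e_{\mu} \Sigma_{\Omega}$ into the
  object $\hat P_{\mu/2}$ of $\cM(L, m)$.  They commute with left
  multiplication by $\Sigma_{\Omega} \subseteq \Sigma^A$.  The resulting
  homomorphism $\Sigma_{\Omega} \to \End(\bigoplus_{\mu} \hat P_{\mu/2})$ is
  bijective, again by evaluation at the generators.
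\end{proof}

\section{Pieces and Potentials.} \label{sec:potential}

In this section we resolve a polynomial module by removing its large letters
in decreasing order.  We fix integers $\delta \in \{1, 2\}$ and
\begin{align} \label{eq:parameters}
  \eta \geq u + 1, \qquad \gamma \geq c + \eta - 1, \qquad
  T = \gamma + c + \eta - 2.
\end{align}
A \emph{standard module} is a tensor product
\begin{align}
  M = E \otimes \bigotimes_{a > T}
  (\Sch_{\pi[a]} K_a \otimes \Sch_{\rho[a]} N_a),
\end{align}
where $E$ is small and $\pi[a]$, $\rho[a]$ are partitions, almost all empty.
If $u = 1$, all $\rho[a]$ are empty.  The \emph{level} of $M$ is the least $a
\geq T$ such that $\pi[b]$ and $\rho[b]$ are empty for all $b > a$.  We write
$M[d]$ for $M$ placed in homological degree $d$, and define its
\emph{potential} as
\begin{align}
  \phi(M[d]) = cd + \sum_{a > T} \bigl(\Size{\pi[a]} (a - \gamma) +
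  \Size{\rho[a]} (a - \gamma - \delta)\bigr).
\end{align}
A tensor product of standard modules is a direct sum of standard modules, and
the potentials add up.

We say that a bounded complex is \emph{built from} a set of complexes if it
can be obtained from them by quasi-isomorphisms, extensions and passage to
direct summands.  This relation is transitive, and it is preserved by tensor
products and by exact functors.  If a given $\Ext$ group or homology group of
the complex is nonzero, then the same is true for a member of the set.

\begin{Lemma} \label{la:pieces}
  Let $a$ be large.  Each of $R_a$ and $N_a$ is quasi-isomorphic to a bounded
  complex with a finite filtration, whose subquotients are quasi-isomorphic
  to sums of complexes $M[d]$, with $d \geq 0$ and $M$ standard of level less
  than $a$.  These \emph{pieces} are of two kinds.
  \begin{enumerate}
  \item There is one \emph{regular} piece for each small $t$ such that $a -
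    t$ is large.  For $u = 1$ it is $x_t \otimes K_{a-t}$.  For $u = 2$ it is
    $x_t \otimes N_{a-t}$ in the case of $R_a$, and $x_t \otimes K_{a-t}$ in
    the case of $N_a$.
  \item All other pieces are called \emph{irregular}.  They have potential at
    most $a - \gamma - \eta$.
  \end{enumerate}
  The bracket is an $\fm$-linear map from the sum of the regular pieces to
  $R_a$, respectively $N_a$.  Its cone is built, over $\fm$, from the
  irregular pieces.
\end{Lemma}

\begin{proof}
  As $L$ is free, the Chevalley--Eilenberg complex $(\Alt L)_a$ has homology
  $\Q x_a$, in degree $1$.  Hence $(\Alt^{\geq 2} L)_a$, with degrees lowered
  by $2$, resolves $R_a \oplus N_a$.  For $u = 2$ it splits into resolutions
  of $R_a$ and $N_a$, according to the parity of the length.

  Let $I$ be the ideal $\bigoplus_{b > T} L_b$.  Filter the complex first by
  the total weight of the factors from $I$, and then by their number $r$.
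  The differential can only raise the former, and if it keeps it fixed, it
  can only lower the latter.  The subquotients are the weight components of
  $\Alt^r I \otimes \Alt(L/I)$, with the differential of $L/I$, except that
  $I_a$ is omitted.  Refine this filtration by canonical truncations.  The
  pieces are then the standard summands of
  \begin{align*}
    (\Alt^r I)_{a-w} \otimes H_j(L/I)_w\, [r + j - 2], \qquad r + j \geq 2.
  \end{align*}
  Those with $r = j = 1$ are the regular ones.

  To bound the others we use Gruenberg's resolution~\cite{Gruenberg}.  Let
  $U_+$ be the augmentation ideal of $U(L)$, and let $J$ be the ideal
  generated by $I$.  Left ideals of a free algebra are free.  So the modules
  $J^s/J^{s+1}$ in degree $2s$ and $J^s U_+/J^{s+1} U_+$ in degree $2s + 1$
  form a free resolution of $\Q$ over $U(L/I)$.  Therefore $H_j(L/I)_w \neq
  0$ implies $w \geq s(T + 1)$ if $j = 2s$, and $w \geq s(T + 1) + 1$ if $j =
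  2s + 1$.  In both cases
  \begin{align*}
    D := w - c(j - 1) \geq s(T + 1 - 2c) + 1 = s(\gamma - c + \eta - 1) + 1.
  \end{align*}
  The potential of the piece is at most
  \begin{align*}
    a - w - r \gamma + c(r + j - 2) = a - \gamma - (r - 1)(\gamma - c) - D.
  \end{align*}
  If $r \geq 2$, then $(r - 1)(\gamma - c) + D \geq \gamma - c + 1 \geq
  \eta$.  If $r \leq 1$ and $j \geq 2$, then $D \geq \gamma - c + \eta$, with
  the same conclusion.

  Finally, the regular pieces embed into $\Alt^2 L$ as an $\fm$-subcomplex.
  In the quotient, the subquotients with $r = 1$ and $w \leq T$ become
  acyclic, because $\Alt(L/I)_w = (\Alt L)_w$.  The other subquotients are
  unchanged.
\end{proof}

In a polynomial module $M$, the components whose content has a small odd part
form a submodule.  Let $M^{\flat}$ be the quotient.  The functor $\flat$ is
exact and commutes with tensor products.  For a standard module we put $o(M)
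= \sum_{a \text{ odd}} (\Size{\pi[a]} + \Size{\rho[a]})$.  A complex $(E
\otimes P_{\kappa})[k]$ is called \emph{terminal} if $E$ is small, $\kappa$
has large parts and $k \geq 0$.  The following result is the core of the
upper bounds.

\begin{Proposition} \label{pro:pass}
  Let $M$ be a standard module.
  \begin{enumerate}
  \item Let $\delta = 1$.  Then $M$ is built from terminal complexes $B = (E
    \otimes P_{\kappa})[k]$ with $\phi(B) - \ell(\kappa) \leq \phi(M)$.
  \item Let $u = \delta = 2$.  Then $M^{\flat}$ is built from complexes
    $B^{\flat}$, where $B = (E \otimes P_{\kappa})[k]$ is terminal, $\phi(B)
    \leq \phi(M)$ and $o(\kappa) \geq o(M)$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  (i) For $a > T$ let $f_a(M) = \pi[a]_1 + \rho[a]_1$ be the sum of the
  lengths of the two first rows, and put $f_T(M) = 0$.  We show by induction
  on $a \geq T$ that if $M$ has level at most $a$, then the complexes $B$ can
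  be chosen with all parts of $\kappa$ at most $a$ and with
  \begin{align} \label{eq:strong}
    \phi(B) - \ell(\kappa) \leq \phi(M) - f_a(M).
  \end{align}
  For $a = T$ the module $M$ is small, and there is nothing to show.

  Let $a > T$, and write $M = \Sch_{\pi} K_a \otimes \Sch_{\rho} N_a \otimes
  M'$, with $M'$ of level less than $a$.  By
  Proposition~\ref{pro:kostant}(ii), $M$ is built from the complexes
  \begin{align} \label{eq:step}
    \Sch^j K_a[i] \otimes
    (\Sch_{\pi'} R_a \otimes \Sch_{\rho} N_a \otimes M'),
  \end{align}
  where $\pi' = \pi^{(i)}$ and $j = \pi_{i+1} - i \geq 0$.  Note that
  $\Size{\pi} = j + \Size{\pi'}$.

  Call the regular piece with $t = 1$, if there is one, \emph{principal}.
  The principal piece of $R_a$ has potential $a - \gamma - u$, and that of
  $N_a$ has potential $a - \gamma - 1 = \phi(N_a)$.  By
  Lemma~\ref{la:pieces}, all other pieces fall short of these two values by
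  at least $1$.

  A Schur functor is a summand of a tensor power.  So it preserves
  quasi-isomorphisms, and it commutes with passage to the associated graded
  complex.  Hence $\Sch_{\pi'} R_a$ is built from the complexes
  $\Sch_{\sigma} Y \otimes Y_1 \otimes \dots \otimes Y_r$, where $Y$ is the
  principal piece (or $0$), the $Y_l$ are other pieces, $\sigma \subseteq
  \pi'$ and $r = \Size{\pi'} - \Size{\sigma}$.  In particular $\sigma_1 \geq
  \pi'_1 - r$.  The same holds for $\Sch_{\rho} N_a$.  By the
  Littlewood--Richardson rule, all constituents of a tensor product with
  $\Sch_{\sigma}$ have a diagram containing $\sigma$.  It follows that the
  bracket in (\ref{eq:step}) is built from complexes $M''[d]$, with $M''$
  standard of level less than $a$, such that
  \begin{align*}
    \phi(M''[d]) &\leq \phi(M) - j(a - \gamma) - u \Size{\pi'} - s, &
    f_{a-1}(M'') &\geq \pi'_1 + \rho_1 - s.
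  \end{align*}
  Here $s$ is the total number of non-principal pieces used.

  Apply (\ref{eq:strong}) to $M''$, and take the tensor product with $\Sch^j
  K_a[i]$.  This gives terminal complexes $B$ with
  \begin{align*}
    \phi(B) - \ell(\kappa) \leq
    \phi(M) + ci - j - u \Size{\pi'} - \pi'_1 - \rho_1.
  \end{align*}
  It remains to check that $j + u \Size{\pi'} + \pi'_1 \geq ci + \pi_1$.  If
  $i = 0$, then $j = \pi_1$.  If $i \geq 1$, then $\pi'_1 = \pi_1 + 1$, and
  $\pi_{i+1} \geq i$ implies $\Size{\pi'} \geq i(i + 1)$.  The claim now
  follows from
  \begin{align*}
    u\, i(i + 1) + 1 - (2u + 1) i = (ui - 1)(i - 1) \geq 0.
  \end{align*}

  (ii) We use the same induction, without the term $f_a$.  The principal
  pieces vanish under $\flat$.  As $\delta = 2$, the remaining pieces of
  $R_a$ have potential at most $\phi(K_a) - 3$, and those of $N_a$ have
  potential at most $\phi(N_a)$.  So the step (\ref{eq:step}) changes the
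  potential by at most $5i - 3 \Size{\pi'} \leq 5i - 3i(i + 1) \leq 0$.  If
  $a$ is odd, a piece either has a large factor of odd weight, or its small
  factor has odd weight and vanishes under $\flat$.  Hence $o$ does not
  decrease.
\end{proof}

For a partition $\lambda$ and $p \geq 0$, let
\begin{align}
  \Norm{\lambda}_p = \sum_j \min(\lambda_j, p)
\end{align}
be the number of boxes in its first $p$ columns.  This number is at most
$\Size{\lambda}$.  It does not decrease if $p$ is increased, if a part is
split, or if a part is added.

For large $a$, the module $x_a = K_a/R_a$ is built from $K_a$ and from the
pieces of $R_a$ shifted by $1$.  These have potential at most $a - \gamma +
c$.  Taking tensor products, we see that $\Q_{\mu}$ is built from shifted
standard modules $M[d]$ with $d \geq 0$ and
\begin{align} \label{eq:simple}
  \phi(M[d]) \leq \sum_{\mu_j > T} (\mu_j - \gamma + c)
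  \leq \Size{\mu} - \Norm{\mu}_{\gamma - c}.
\end{align}
As in the last proof, $o(M) \geq o(\mu)$ unless $M^{\flat} = 0$.

\begin{Theorem} \label{thm:upper}
  For each $p \geq 0$ there are constants $q \geq p$ and $C$ such that
  $\Ext^k(\mu, \lambda) \neq 0$ in $\cM_u(n)$ implies
  \begin{align} \label{eq:estimate}
    ck \leq \Norm{\lambda}_q - \Norm{\mu}_p + C,
  \end{align}
  for all $n$.  The same holds for $\cM(N, n)$ and $\cM(L, n)$, with $c = 5$.
  Moreover, $\cM_1(n)$ has global dimension at most $n/3 + 33$.
\end{Theorem}

\begin{proof}
  Take $\delta = 1$, $\eta = u + 1$, $\gamma = p + c + u$ and $q = T$.  By
  (\ref{eq:simple}) and Proposition~\ref{pro:pass}(i), there is a terminal
  complex $(E \otimes P_{\kappa})[k']$ with $\Ext^{k-k'}(E \otimes
  P_{\kappa}, \Q_{\lambda}) \neq 0$ and
  \begin{align*}
    ck' + \sum_j (\kappa_j - \gamma - 1) \leq n - \Norm{\mu}_p.
  \end{align*}
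  By Proposition~\ref{pro:projective}(iii), we have $k - k' \leq C_T$, and
  $\kappa$ consists of the large parts of $\lambda$.  So the sum on the left
  is at least $\sum_j (\kappa_j - T) = n - \Norm{\lambda}_T$.  This proves
  (\ref{eq:estimate}) with $C = c\, C_T$.  The case of $\cM(\ff, n)$ follows
  from Proposition~\ref{pro:free}, since $\Norm{\mu \cup \nu}_p \geq
  \Norm{\mu}_p$.  For $u = 1$ and $p = 0$ we have $T = 7$ and $C_T = 1 + 2 +
  5 + 8 + 17 = 33$.
\end{proof}

\section{Convoys.} \label{sec:convoys}

In this section we show that the slope $1/c$ in Theorem~\ref{thm:upper} is
attained.  The \emph{convoy} at $a$ is the module
\begin{align}
  G_a =
  \begin{cases}
    \Alt^2 K_a \otimes K_{a-1}, & \text{if } u = 1,\\
    \Alt^2 K_a \otimes \Alt^2 K_{a-1} \otimes K_{a-2}, & \text{if } u = 2.
  \end{cases}
\end{align}
It has $c$ members.  One step of Kostant's resolution produces $G_{a-1}$ from
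$G_a$, one degree higher.  We use the upper bound to show that this
contribution is not cancelled.

\begin{Theorem} \label{thm:lower}
  The global dimension of $\cM_1(n)$ is at least $\Floor{n/3} - 25$, and that
  of $\cM_2(n)$ is at least $\Floor{n/5} - 31$.
\end{Theorem}

\begin{proof}
  Take $\delta = 1$, $\eta = 10$ and $\gamma = c + 9$, and put $b = T + 2u$.
  Thus $b = 25$ if $u = 1$, and $b = 31$ if $u = 2$.  For a partition
  $\lambda$ let $\theta(\lambda)$ be the sum of $\lambda_j - \gamma - 1$ over
  its large parts.  Choose a content of $G_b$ with maximal $\theta$, and let
  $\kappa$ consist of its large parts.  For a complex $M$, denote by
  $\mathsf{H}_k(M)$ the sum of the components of $H_k(\fm; M)$ whose content
  is a partition with large parts $\kappa$.  We claim that
  \begin{align} \label{eq:convoy}
    \mathsf{H}_{a-b}(G_a) \neq 0 \quad \text{for all } a \geq b.
  \end{align}

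  The action of $\fm$ strictly lowers $\theta$.  So the chosen component of
  $G_b$ survives in $H_0(\fm; G_b)$, and the claim holds for $a = b$.  Each
  factor $\Alt^2 K_j$ of $G_b$ contains $x_j \wedge \ad(x_1)^u x_{j-u}$, and
  the last factor contains $x_{b-u}$.  The product of these vectors has $c$
  large letters, which shows that
  \begin{align} \label{eq:theta}
    \theta(\kappa) \geq \phi(G_b) - u^2 - c \geq \phi(G_b) - 9.
  \end{align}

  Now let $k = a - b > 0$, and write $G_a = \Alt^2 K_a \otimes M'$.  As
  $\kappa$ has no part $a$, only $i = 1$ contributes in
  Proposition~\ref{pro:kostant}(i) for $\pi = (1, 1)$.  The Hochschild--Serre
  spectral sequence therefore gives
  \begin{align*}
    \mathsf{H}_k(G_a) \cong \mathsf{H}_{k-1}(\Sch^2 R_a \otimes M').
  \end{align*}
  Apply the last statement of Lemma~\ref{la:pieces} $u$ times.  This yields
  an $\fm$-linear map to $R_a$ from
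  \begin{align*}
    R^{\mathrm{reg}} = \bigoplus
    x_{t_1} \otimes \dots \otimes x_{t_u} \otimes K_{a - t_1 - \dots - t_u},
  \end{align*}
  where the sum is over all small $t_1, \dots, t_u$ for which the last index
  is large.  Its cone $Y$ is built from shifted standard modules of potential
  at most $a - \gamma - 10$.  The cone $Z$ of the map
  \begin{align} \label{eq:comparison}
    \Sch^2 R^{\mathrm{reg}} \otimes M' \to \Sch^2 R_a \otimes M'
  \end{align}
  is built from $R^{\mathrm{reg}} \otimes Y \otimes M'$ and $Y \otimes Y
  \otimes M'$, and thus from shifted standard modules of potential at most
  $\phi(G_a) - 10$.  If $\mathsf{H}_k(Z)$ were nonzero, then
  Propositions~\ref{pro:pass}(i) and~\ref{pro:projective}(i) would give
  \begin{align*}
    ck + \theta(\kappa) \leq \phi(G_a) - 10 = ck + \phi(G_b) - 10,
  \end{align*}
  contrary to (\ref{eq:theta}).  So (\ref{eq:comparison}) is injective on
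  $\mathsf{H}_{k-1}$.

  Over $\fm$, small letters only shift the content.  Up to such a shift,
  $\Sch^2 R^{\mathrm{reg}}$ has a direct summand $K_{a-u} \otimes K_{a-u-1}$,
  coming from the sequences $(1, \dots, 1)$ and $(1, \dots, 1, 2)$.  Its
  tensor product with $M'$ has $G_{a-1}$ as a direct summand.  This proves
  (\ref{eq:convoy}) by induction.

  For $a = \Floor{n/c} \geq b$, the weight of $G_a$ is at most $n$.  Its
  tensor product with a suitable power of $x_1$ lies in $\cM_u(n)$, and has
  projective dimension at least $a - b$ by
  Proposition~\ref{pro:projective}(iv).
\end{proof}

\section{Odd Parts.} \label{sec:parity}

Throughout this section $W$ is of type $D_n$.  We put $c_n = 4$ if $n$ is
even and $c_n = 5$ if $n$ is odd.  By Proposition~\ref{pro:D}(iii), the new
elements of $\Sigma$, compared with type $B_n$, split all odd parts of a
partition at once.  This is cheapest when there are exactly two odd parts,
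which can only happen for even $n$.

\begin{Proposition} \label{pro:cone}
  If $n$ is even, then $\gldim \Sigma \geq \Floor{n/4} - 1$.
\end{Proposition}

\begin{proof}
  Write $n = 4k + 4 + 2m$ with $m \in \{0, 1\}$, and let
  \begin{align*}
    \mu = (2k + 3, 2k + 1) \cup (2^m), \qquad
    \lambda = (3, 1) \cup (2^{2k+m}).
  \end{align*}
  Consider a chain from $\mu$ to $\lambda$ which contributes to the bar
  complex.  Each member has exactly two odd parts.  Its even parts are equal
  to $2$, as one sees by working upwards from $\lambda$, because the Lie
  algebra generated by $x_2$ is abelian.

  Suppose that a member has distinct odd parts $a$ and $a'$, and $r$ parts
  equal to $2$.  By Proposition~\ref{pro:D}(iii), the elements of $\Sigma$
  from it to shapes of the same kind have the basis
  \begin{align*}
    \ad(x_2)^i x_{a-2i} \otimes \ad(x_2)^{i'} x_{a'-2i'} \otimes x_2^r,
    \qquad i \equiv i' \pmod 2.
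  \end{align*}
  Thus the congruence $a - a' \equiv 2 \pmod 4$, which holds for $\mu$, holds
  along the whole chain, and the two odd parts stay distinct.  As a
  homomorphism between modules $P^A_{\nu}$, the displayed element applies
  $\ad(x_2)^i$ and $\ad(x_2)^{i'}$ to the two odd factors.  So the labels
  $(i, i')$ add under multiplication.

  Hence the bar complex of $(\mu, \lambda)$ has as a direct summand the
  component of bidegree $(k, k)$ of the bar complex of
  \begin{align*}
    A = \Q[s^2, st, t^2] \cong \Q[X, Y, Z]/(XZ - Y^2).
  \end{align*}
  By Tate's resolution~\cite{Tate}, $\Tor^A(\Q, \Q)$ is the tensor product of
  an exterior algebra on $X$, $Y$, $Z$ in degree $1$ and a divided power
  algebra on a class $\tau$ of degree $2$ and bidegree $(2, 2)$.  The classes
  $\tau^{(j)}$ and $Y \tau^{(j)}$ show that $\Tor_k^A(\Q, \Q)$ is nonzero in
  bidegree $(k, k)$.  Therefore $\Ext^k(\mu, \lambda) \neq 0$.
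\end{proof}

\begin{Proposition} \label{pro:switch}
  Let $p \geq 0$ and $T = p + 13$.  Let $\Omega$ be the set of partitions of
  $n$ with at least two odd parts, all of them greater than $T$.  If $\mu,
  \lambda \in \Omega$ and $\Ext^k(\mu, \lambda) \neq 0$, then
  \begin{align*}
    c_n k \leq \Norm{\lambda}_T - \Norm{\mu}_p + 5 C_T.
  \end{align*}
\end{Proposition}

\begin{proof}
  We take $u = \delta = 2$, $\eta = 3$ and $\gamma = p + 7$, in accordance
  with (\ref{eq:parameters}).  The set $\Omega$ is convex.  We write
  $\Sigma_{\Omega} = \Gamma \oplus \Gamma'$ for the decomposition induced by
  Proposition~\ref{pro:D}(iii).  Then $e_{\nu} \Gamma = P_{\nu}^{\flat}$ and
  $e_{\nu} \Gamma' = (P'_{\nu})^{\flat}$ for $\nu \in \Omega$.  Let $\Theta$
  be the derived tensor product $- \otimes_{\Gamma}^{\mathbb{L}} \Gamma'$.

  For a complex $M$ of $\Sigma_{\Omega}$-modules, define $M_1$ by the
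  triangle $M_1 \to M \otimes_{\Gamma}^{\mathbb{L}} \Sigma_{\Omega} \to M$.
  Over $\Gamma$ the middle term is $M \oplus \Theta M$, and so $M_1 \cong
  \Theta M$.  The exact sequence
  \begin{align*}
    \Ext^{k-1}_{\Sigma_{\Omega}}(M_1, \Q_{\lambda}) \to
    \Ext^k_{\Sigma_{\Omega}}(M, \Q_{\lambda}) \to
    \Ext^k_{\Gamma}(M, \Q_{\lambda}),
  \end{align*}
  applied repeatedly, shows that
  \begin{align} \label{eq:relative}
    \Ext^k_{\Gamma}(\Theta^s \Q_{\mu}[s], \Q_{\lambda}) \neq 0
    \quad \text{for some } 0 \leq s \leq k.
  \end{align}

  Next, let $E \otimes P_{\kappa}$ be terminal of weight $n$, with $o(\kappa)
  \geq 2$.  Then
  \begin{align} \label{eq:Theta}
    \Theta\bigl((E \otimes P_{\kappa})^{\flat}\bigr) \cong
    (E \otimes P'_{\kappa})^{\flat}.
  \end{align}
  To see this, apply $\flat$ to the resolution of
  Proposition~\ref{pro:projective}(iii).  The surviving terms are the
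  projective $\Gamma$-modules $(P_{\nu} \otimes P_{\kappa})^{\flat}$, where
  $\nu$ has small even parts, and $\Theta$ maps them to $(P_{\nu} \otimes
  P'_{\kappa})^{\flat}$.  A component of the differential is $g \otimes 1$,
  with $g \colon P_{\nu'} \to P_{\nu}$.  The corresponding element of
  $\Sigma^A$ is $\tilde g \otimes 1$, where $\tilde g \colon P^A_{\nu'} \to
  P^A_{\nu}$ extends $g$.  So $\Theta$ maps it to $g \otimes 1$, and
  (\ref{eq:Theta}) follows.

  Put $\phi'(M[d]) = \phi(M) + c_n d$.  We claim that $\Theta^s \Q_{\mu}[s]$
  is built from complexes $B^{\flat}$, where $B = (E \otimes P_{\kappa})[k']$
  is terminal and
  \begin{align} \label{eq:claim}
    o(\kappa) \geq o(\mu), \qquad \phi'(B) \leq n - \Norm{\mu}_p.
  \end{align}
  Since $c_n \leq 5$ and all shifts are nonnegative, (\ref{eq:simple}) and
  Proposition~\ref{pro:pass}(ii) remain true for $\phi'$.  They give the
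  claim for $s = 0$.  By (\ref{eq:Theta}), the functor $\Theta[1]$ replaces
  $B$ by the shifted standard module $(E \otimes P'_{\kappa})[k' + 1]$.  This
  preserves $o$, and it changes $\phi'$ by $c_n - 2 o(\kappa)$.  Now
  $o(\kappa) \geq o(\mu) \geq 2$, and $o(\mu) \geq 3$ if $n$ is odd.  So the
  change is not positive, and Proposition~\ref{pro:pass}(ii) completes the
  induction on $s$.

  By (\ref{eq:relative}), one of these complexes has $\Ext^k_{\Gamma}
  (B^{\flat}, \Q_{\lambda}) \neq 0$.  The resolution used above shows that $k
  - k' \leq C_T$ and that $\kappa$ consists of the large parts of $\lambda$.
  Hence $\phi'(B) \geq c_n (k - C_T) + n - \Norm{\lambda}_T$, and the result
  follows from (\ref{eq:claim}).
\end{proof}

\begin{Theorem} \label{thm:D}
  There is a constant $C$ such that $\gldim \Sigma \leq n/c_n + C$ for all
  $n$.
\end{Theorem}

\begin{proof}
  We divide $\Lambda$ into sets $\Omega_1, \dots, \Omega_m$ as in
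  Lemma~\ref{la:glue}, and choose integers $0 = p_1 \leq \dots \leq p_{m+1}$
  and $C'$, such that
  \begin{align} \label{eq:stratum}
    c_n k \leq \Norm{\lambda}_{p_{i+1}} - \Norm{\mu}_{p_i} + C'
  \end{align}
  whenever $\mu, \lambda \in \Omega_i$ and $\Ext^k(\mu, \lambda) \neq 0$.
  The numbers $m$, $p_i$ and $C'$ will depend only on the parity of $n$.

  Let $\Omega_1$ consist of the shapes with $z \geq 2$.  Here $p_2$ is
  provided by Proposition~\ref{pro:D}(i) and Theorem~\ref{thm:upper}.

  Let $\Omega_2$ consist of the shapes with $z = 0$ and $o \leq 1$.  For even
  $n$ we use Proposition~\ref{pro:D}(ii) and Theorem~\ref{thm:upper}.  For
  odd $n$, Proposition~\ref{pro:D}(iv) and Theorem~\ref{thm:upper}, with $p =
  p_2$, give
  \begin{align*}
    10k \leq 2 \Norm{\lambda/2}_q - 2 \Norm{\mu/2}_p + 2C
    \leq \Norm{\lambda}_{2q} - \Norm{\mu}_p + p + 2C,
  \end{align*}
  and we take $p_3 = 2q$.

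  Let $\Omega_3$ be the set of Proposition~\ref{pro:switch} for $p = p_3$,
  and let $p_4 = T = p_3 + 13$.

  The remaining shapes are partitions of $n$ with $o \geq 2$ whose smallest
  odd part $t$ is at most $T$.  We form one set for each value of $t$, in
  decreasing order.  If $\mu$ has smallest odd part $t$, then every content
  of $P'_{\mu}$ has an odd part less than $t$.  So on each of these sets
  $\Sigma$ agrees with $\Sigma^B$, by Proposition~\ref{pro:D}(iii), and
  Theorem~\ref{thm:upper} provides the remaining $p_i$ one after the other.

  On passing to a smaller shape, $z$ does not increase.  Once $z = 0$, the
  number of odd parts does not decrease and the smallest odd part does not
  increase.  So Lemma~\ref{la:glue} applies.  In its notation,
  $\Norm{\lambda^t}_{p_{i_t + 1}} \leq \Norm{\mu^{t+1}}_{p_{i_{t+1}}}$.
  Adding up the inequalities (\ref{eq:stratum}), we obtain $c_n k \leq n +
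  m(C' + c_n)$.
\end{proof}

\section{The Global Dimension.} \label{sec:main}

We can now collect the results of the last three sections.

\begin{Theorem} \label{thm:main}
  There is an absolute constant $C$ with the following property.  If $W$ is
  an irreducible finite Coxeter group of rank $n$, then
  \begin{align*}
    \Size{\gldim \Sigma(W) - \frac{n}{c(W)}} \leq C,
  \end{align*}
  where $c(W) = 3$ in type $A_n$, $c(W) = 4$ in type $D_n$ with $n$ even, and
  $c(W) = 5$ in all other cases.  For the symmetric group on $n$ points,
  \begin{align*}
    \Floor{n/3} - 25 \leq \gldim \Sigma(W) \leq n/3 + 33.
  \end{align*}
\end{Theorem}

\begin{proof}
  In types $A_n$ and $B_n$, combine Proposition~\ref{pro:AB} with
  Theorem~\ref{thm:upper}, for $p = 0$, and with Theorem~\ref{thm:lower}.  In
  type $D_n$ the upper bound is Theorem~\ref{thm:D}.  The lower bound for
  even $n$ is Proposition~\ref{pro:cone}.  For odd $n$ it follows from
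  Theorem~\ref{thm:lower}, since by Proposition~\ref{pro:D}(i) the shapes
  with $z = 2$ form a convex set with module category $\cM_2(n - 2)$.  In all
  other types $\gldim \Sigma(W) \leq n \leq 8$.
\end{proof}

The descent algebra of a direct product is the tensor product of the descent
algebras of the factors~\cite[Proposition 3.2]{BBHT}.  Its global dimension
is therefore the sum of theirs.

In the examples we omit tensor signs.  For $u = 1$, the Chevalley--Eilenberg
complex $(\Alt L)_n$, with degrees lowered by $1$, is a resolution of
$\Q_{(n)}$.

\begin{Example}
  In type $A_5$ this resolution is
  \begin{align*}
    0 \to L_1 L_2 L_3 \to L_1 L_5 \oplus L_2 L_4 \oplus \Alt^2 L_3 \to L_6.
  \end{align*}
  All summands are projective except $\Alt^2 L_3$, which is resolved by
  $P_{(2,2,1,1)} \to P_{(3,2,1)}$ according to
  Proposition~\ref{pro:kostant}(ii).  Hence $\Ext^2((6), (2,2,1,1))$ has
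  dimension $1$.  This is the one relation in the presentation of
  $\Sigma(W)$ given in \cite[Section 11]{Pfeiffer}.
\end{Example}

\begin{Example} \label{ex:a8}
  In type $A_8$ the resolution of $\Q_{(9)}$ has only two summands which are
  not projective.  One is $L_1 \Alt^2 L_4$, in degree $2$, which is resolved
  by $P_{(3,3,1,1,1)} \to P_{(4,3,1,1)}$.  The other is $L_1 L_2 \Alt^2 L_3$,
  in degree $3$, which is resolved by $P_{(2,2,2,1,1,1)} \to
  P_{(3,2,2,1,1)}$.  The module $P_{(2,2,2,1,1,1)}$ occurs nowhere else, and
  so $\Ext^4((9), (2,2,2,1,1,1)) \neq 0$.  Thus the global dimension is at
  least $4$ already for the symmetric group on $9$ points.
\end{Example}

\begin{Example}
  In type $D_6$ we have $P_{(3,3)} = \Q x_3^2$ and $P'_{(3,3)} = \Q [x_1,
  x_2]^2$.  So there is an edge between the shapes $(2,2,1,1)$ and $(3,3)$,
  which is absent in type $B_6$, in agreement with the tables in
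  \cite[Section 11]{Pfeiffer}.  It moves both odd parts at once, like the
  generator $st$ in the proof of Proposition~\ref{pro:cone}.
\end{Example}

\end{document}
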